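\documentclass[11pt]{amsart}
\usepackage{palatino,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\uni}{{\mathfrak u}}
\newcommand{\nil}{{\mathfrak n}}
\newcommand{\orbit}{{\mathcal O}}
\newcommand{\lb}{{\mathcal L}}
\newcommand{\C}{{\mathbf C}}

\begin{document}

\title{A short proof of normality for very even nilpotent varieties in $D_{2l}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The work of Kraft and Procesi \cite{KP} on normality of nilpotent orbit
closures in the classical Lie algebras left one family undecided: the very even
orbits in $D_{2l}$ with partition $(a^{2k},b^2)$, where $a>b>0$ are even and
$ak+b=2l$. Sommers \cite{S2} proved that their closures are normal, by a long
computation with Koszul resolutions and vector bundles on the flag variety.

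We give a proof that needs no such computation. We keep Sommers' auxiliary orbit
and one of his parabolic subgroups, and show that the very even orbit meets the
nilradical in a hypersurface whose equation has dominant weight.
Normality then follows from one application of Broer's vanishing theorem.
\end{abstract}

\maketitle

\section{A lemma on $T^*(G/P)$}

Let $G$ be a connected semisimple group over $\C$ with Lie algebra $\g$.
We write $gy$ for the adjoint action and $H_y$ for the stabilizer of $y$ in a
subgroup $H$. Let $P$ be a parabolic subgroup with nilradical $\uni$, and put
$X=G\times^P\uni$. The moment map $\pi\colon X\to\g$ is proper. Its image is the
closure of the Richardson orbit $\orbit'$, and $\dim\orbit'=2\dim\uni$.
Every nilpotent orbit $\mathcal C$ has even dimension, and the dimension formula
of Spaltenstein and Steinberg \cite[Theorem 3.3.7]{CG} gives
\begin{equation}\label{half}
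\dim(\mathcal C\cap\uni)\le\tfrac12\dim\mathcal C .
\end{equation}

A polynomial $f$ on $\uni$ has \emph{weight} $\chi$ if $f(py)=\chi(p)f(y)$ for all
$p\in P$. Let $\lb(\chi)$ denote the line bundle $G\times^P\C_{\chi^{-1}}$ on
$G/P$, and also its pullback to $X$. The character $\chi$ is \emph{dominant} if
$\lb(\chi)$ is generated by global sections on $G/P$.

\begin{prop}\label{broer} \cite[Theorem 2.2]{Br}
If $\chi$ is dominant, then $H^i(X,\lb(\chi))=0$ for $i>0$.
\end{prop}

The next lemma combines two known devices. Broer \cite{Br} treated the subregular
orbit by restricting functions to a divisor in a cotangent bundle. Kraft and
Procesi \cite[\S 9]{KP} reduced normality to codimension two by extending
functions on a complete intersection lying over the orbit closure. Here the
divisor takes the place of their complete intersection.

\begin{lem}\label{criterion}
Let $\orbit$ be an orbit of codimension two in $\overline{\orbit'}$. Assume that
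\begin{enumerate}
\item[(a)] $\overline{\orbit'}$ is normal and $\pi$ is birational onto it;
\item[(b)] $\overline\orbit$ is normal along its orbits of codimension two;
\item[(c)] there is an irreducible polynomial $f$ on $\uni$, of dominant weight
$\chi$, such that $G\cdot\{f=0\}=\overline\orbit$.
\end{enumerate}
Then $\overline\orbit$ is normal, and there is an exact sequence
\begin{equation}\label{seq}
0\to H^0(X,\lb(\chi))\xrightarrow{\ f\ }\C[\overline{\orbit'}]\to
\C[\overline\orbit]\to0 .
\end{equation}
\end{lem}

\begin{proof}
The variety $D=G\times^P\{f=0\}$ is a reduced divisor in $X$, with ideal sheaf
$\lb(\chi)$, and $\pi(D)=\overline\orbit$. By Proposition \ref{broer}, every
regular function on $D$ extends to $X$. By (a), $\C[X]=\C[\overline{\orbit'}]$.
Hence $\pi^*\colon\C[\overline\orbit]\to\C[D]$ is an isomorphism, and we obtain
\eqref{seq}.

Let $U\subset\overline\orbit$ be the union of the orbits of codimension at most
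two. It is open, and it is normal by (b). Any other orbit $\mathcal C$ in
$\overline\orbit$ has dimension at most $2\dim\uni-6$. By \eqref{half},
$\pi^{-1}(\mathcal C)=G\times^P(\mathcal C\cap\uni)$ has codimension at least
three in $X$. So the complement of $D\cap\pi^{-1}(U)$ has codimension at least two
in $D$. A divisor in a smooth variety is Cohen--Macaulay, so regular functions on
$D\cap\pi^{-1}(U)$ extend to $D$. Therefore
\[
\C[\overline\orbit]\subset\C[U]\subset\C[D\cap\pi^{-1}(U)]=\C[D]=\C[\overline\orbit].
\]
Thus $\C[\overline\orbit]=\C[U]$, which is integrally closed.
\end{proof}

\section{A theorem for the full orthogonal group (review)}

Let $C_\lambda$ be the nilpotent class of $O(V)$ with partition $\lambda$. If
$\lambda$ is very even, then $C_\lambda$ consists of two $SO(V)$-orbits;
otherwise it is a single orbit. We allow parts equal to $0$.

\begin{thm}\label{kp} \cite[Theorem 2, Table I and Theorem 16.2]{KP}
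\begin{enumerate}
\item[(i)] Along a class of codimension two, $\overline{C_\lambda}$ is smoothly
equivalent to a simple surface singularity, or to a union of two such meeting in
their singular point. In particular it has at most two branches there, and each
is normal.
\item[(ii)] Two branches occur only if $\lambda$ has four consecutive parts
$p,p,q,q$ with $p>q\ge0$ both even. If $\lambda$ has no such parts, then
$\overline{C_\lambda}$ is normal.
\end{enumerate}
\end{thm}

Sommers' proof also relies on this theorem. For very even $\lambda$ it
describes the two components of $\overline{C_\lambda}$ only in codimension two.

\section{A hypersurface in $D_{2l}$}

From now on $k\ge1$, the integers $a>b>0$ are even, $ak+b=2l$, and $G=SO(V)$ with
$\dim V=4l$. Let $\orbit$ be either of the two orbits with partition
$(a^{2k},b^2)$, and fix $e\in\orbit$. An $\mathfrak{sl}_2$-triple containing $e$
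gives an orthogonal decomposition
\[
V=(A\otimes R_a)\oplus(B\otimes R_b),
\]
where $R_m$ is the irreducible $\mathfrak{sl}_2$-module of dimension $m$, and
$A,B$ are symplectic spaces of dimensions $2k$ and $2$. The group $G_e$ is
connected, with reductive part $Sp(A)\times Sp(B)$ \cite[\S 6.1]{CM}.

Let $K_m$ be the kernel of $e^2$ on $R_m$. For a line $\Lambda\subset B$, put
\[
F_\Lambda=(A\otimes K_a)\oplus(\Lambda\otimes K_b).
\]
This subspace is $e$-stable of dimension $4k+2$, and it is isotropic because
$a\ge4$. Fix $\Lambda$, and write $F=F_\Lambda$ and $W=F^\perp/F$. Then $e$ has
partition $(2^{2k+1})$ on $F$, and partition $((a-4)^{2k},(b-2)^2)$ on $W$.

Let $Q$ be the stabilizer of $F$ in $G$, with nilradical $\nil$ and Levi factor
$M\cong GL(F)\times SO(W)$. Since $\dim W$ is divisible by $4$, the characters of
$Q$ are the powers of $\det_F$. The component $e_0$ of $e$ in $\mathrm{Lie}(M)$ is an even
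nilpotent element. Let $P_0\subset M$ be its Jacobson--Morozov parabolic subgroup,
with nilradical $\uni_0$. We take
\[
P=P_0\exp(\nil),\qquad\text{so that}\qquad e\in\uni=\uni_0\oplus\nil .
\]
This is the subgroup called $P''$ in \cite{S2}. As $e_0$ is even, it is a
Richardson element of $\uni_0$. Moreover $Me_0\cap\uni_0=P_0e_0$ and
$M_{e_0}\subset P_0$ \cite[\S 5.7]{Ca}. It follows that
\begin{equation}\label{QP}
q\in Q\ \text{ and }\ qe\in\uni\quad\Longrightarrow\quad q\in P.
\end{equation}
In particular $Q_e=P_e$ and $Qe\cap\uni=Pe$.

The Levi factor of $P$ is
$GL_{2k+1}^{\,2}\times GL_{2k}^{\,(a-b)/2-1}\times GL_{2k+2}^{\,b/2-1}$.
The element $e$ is even too, so $G_e$ has the same dimension as its
Jacobson--Morozov Levi factor $GL_{2k}^{\,(a-b)/2}\times GL_{2k+2}^{\,b/2}$.
Since $(2k)^2+(2k+2)^2=2(2k+1)^2+2$, we get
\begin{equation}\label{dim}
\dim\orbit=2\dim\uni-2 .
\end{equation}

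Hypersurfaces of the following kind are known as hypersurface orbital varieties;
see \cite{BS} for type $A$. We need no formula for the equation, only its weight.
We find the weight from the finiteness of the Picard group of a nilpotent orbit,
a tool that Fu used in \cite{Fu}.

\begin{thm}\label{weight}
The closure of $Pe$ is a hypersurface in $\uni$. Its irreducible equation $f$ has
weight $\det_F^{\,c}$ for some $c\ge0$.
\end{thm}

\begin{proof}
{\bf Step 1.} We show that $Pe$ has codimension one in $\uni$, and that $Qe$ is
closed in $\orbit$. By \eqref{dim},
\[
\dim Pe=\dim\orbit-\dim G/P+\dim G_e/P_e=\dim\uni-2+\dim G_e/P_e .
\]
By \eqref{half}, this is at most $\dim\uni-1$, so $\dim G_e/P_e\le1$. But
$G_e/P_e=G_e/Q_e$ is the $G_e$-orbit of $F$. It is irreducible, and it contains
the complete curve $Sp(B)F=\{F_{\Lambda'}\mid\Lambda'\in\mathbf P(B)\}$. So it equals
this curve, and $\dim Pe=\dim\uni-1$. Since the curve is closed in $G/Q$, the set
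$G_eQ$ is closed in $G$. Its inverse $QG_e$ is then closed as well, which means
that $Qe$ is closed in $\orbit=G/G_e$.

\medskip
{\bf Step 2.} We construct a semi-invariant of $Q$. Let $Z$ be the normalization
of $Q\uni=\overline{Me_0}+\nil$. The group $Q$ acts on $Z$, and $Me_0\times\nil$ is
a smooth open subset whose complement has codimension at least two. So the divisor
class group of $Z$ is $\mathrm{Pic}(Me_0)$.

This group is finite. Indeed, $Me_0=S/H$, where $S$ is the simply connected cover
of $SL(F)\times SO(W)$, and $\mathrm{Pic}(S/H)$ is the character group of $H$
\cite[\S 3]{KKV}. The partitions of $e$ on $F$ and $W$ show that the reductive part of
$H^\circ$ is, up to isogeny, a product of $SL_{2k+1}$ and symplectic groups. Hence
$H$ has only finitely many characters.

Since $Q_e=P_e$, Step 1 gives $\dim Qe=\dim Q/P+\dim\uni-1=\dim Z-1$. Some multiple of
the closure of $Qe$ in $Z$ is therefore the divisor of a function $g\in\C[Z]$.
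The surjection $Q\times^P\uni\to Q\uni$ has smooth source, so it lifts to $Z$. The
source is a vector bundle over a projective variety, so the units of $\C[Z]$ are
constant. As the divisor of $g$ is $Q$-stable, $g$ is a semi-invariant of $Q$.
Pulling it back to the fiber $\uni$, we obtain a nonzero polynomial $g_0$ whose
weight is a power of $\det_F$.

\medskip
{\bf Step 3.} We compare $g_0$ with $f$. The zero set of $g_0$ contains $Pe$ and
lies in $\overline{Qe}\cap\uni\subset\overline\orbit$. By Step 1 and \eqref{QP},
its intersection with $\orbit$ is $Qe\cap\uni=Pe$. By \eqref{half} and \eqref{dim},
the rest of it has codimension at least two in $\uni$. The zero set is thus
$\overline{Pe}$, and $g_0$ is a scalar multiple of a power of $f$. Since $\det_F$ is
not a proper power of a character of $P$, the weight of $f$ is $\det_F^{\,c}$ for
an integer $c$.

Finally, the central one-parameter subgroup $t\mapsto(t\cdot1_F,1_W)$ of $M$ acts
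on $\uni$ with nonnegative weights, and it multiplies $f$ by $t^{(4k+2)c}$. Hence
$c\ge0$.
\end{proof}

\section{Main theorem}

We keep the notation of Section 3, and let $\orbit'$ be the Richardson orbit of
$P$. By \eqref{dim}, $\orbit$ has codimension two in $\overline{\orbit'}$. The plan
of realizing the functions on $\orbit$ as a quotient of those on $\orbit'$ is due
to Sommers \cite{S1}, \cite{S2}. To carry it out by Lemma \ref{criterion}, it
remains to check hypotheses (a) and (b).

\begin{lem}\label{big}
The orbit $\orbit'$ has partition $(a^{2k},b+1,b-1)$. Its closure is normal, and
$\pi$ is birational onto it.
\end{lem}

\begin{proof}
The flag in $V$ defining $P$ has $2+(a-4)+2$ steps, so $y^a=0$ for all $y\in\uni$.
The partition of $\orbit'$ therefore has no part larger than $a$, and it strictly
dominates $(a^{2k},b^2)$. Hence it is $(a^{2k},b+j,b-j)$ with $j\ge1$. The orbit
with $j=1$ lies in $\overline{\orbit'}$ and has $\orbit$ in its boundary, so it
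equals $\orbit'$ by dimension. Its closure is normal by Theorem \ref{kp}(ii).

For $y\in\orbit'\cap\uni$, the fiber $\pi^{-1}(y)$ is the finite set $G_y/P_y$.
The reductive part of $G_y$ is $S(Sp_{2k}\times O_1\times O_1)$, so
$G_y=\{\pm1\}\,G_y^\circ$. Since $-1\in P$, the fiber is a point.
\end{proof}

\begin{lem}\label{codim2}
The variety $\overline\orbit$ is normal along its orbits of codimension two.
\end{lem}

\begin{proof}
The maximal orthogonal partitions strictly below $(a^{2k},b^2)$ are
\[
(a^{2k-2},(a-1)^2,(b+1)^2)\qquad\text{and}\qquad(a^{2k},(b-1)^2,1^2).
\]
Neither is very even. So an orbit of codimension two in $\overline\orbit$ is stable
under $O(V)$, and lies in both components of $\overline{C_{(a^{2k},b^2)}}$. By
Theorem \ref{kp}(i), each component has exactly one branch along this orbit, and
that branch is normal.
\end{proof}

\begin{thm}\label{main}
Both orbits in $D_{2l}$ with partition $(a^{2k},b^2)$ have normal closure.
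\end{thm}

\begin{proof}
Let $f$ be as in Theorem \ref{weight}. Then $G\cdot\{f=0\}=\overline\orbit$, because
$\pi$ is proper. The weight $\det_F^{\,c}$ is dominant, because $\lb(\det_F)$ is the
pullback of the Pl\"ucker line bundle from a Grassmannian. This is hypothesis (c)
of Lemma \ref{criterion}. Lemmas \ref{big} and \ref{codim2} give (a) and (b).
\end{proof}

Sommers deduced normality from a graded exact sequence. Although we did not need
that sequence, we can recover it.

\begin{cor}
Let $d=2l+k(a-4)-1$. For every $n$ there is an exact sequence of $G$-modules
\[
0\to H^0\bigl(G/P,\,S^{n-d}\uni^*\otimes\lb({\det}_F)\bigr)\to
\C[\orbit']_n\to\C[\orbit]_n\to0 .
\]
\end{cor}

\begin{proof}
Both closures are normal, so by \eqref{seq} it suffices to show that $c=1$ and that
$f$ is homogeneous of degree $d$. The differential $df_e$ spans the line
$(\uni/[\p,e])^*$. The Killing form identifies this line with $\g_e/\p_e$, which by
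Step 1 is spanned by a root vector $z\in\mathfrak{sp}(B)$ that moves $\Lambda$.

Let $\tau$ be the one-parameter subgroup of $Sp(B)$ that has weight $1$ on $\Lambda$
and weight $-2$ on $z$. It lies in $P_e$, and $\det_F\tau(t)=t^2$. Differentiating
$f(\tau(t)y)=t^{2c}f(y)$ at $y=e$ gives $c=1$.

Let $\gamma$ be the one-parameter subgroup given by the $\mathfrak{sl}_2$-triple, so that
$\gamma(t)e=t^2e$. It lies in $P$ by \eqref{QP}. Hence $Pe$ is a cone and $f$ is
homogeneous. Also $\gamma$ fixes $z$, and $\det_F\gamma(t)=t^w$ with
$w=2k(2a-4)+(2b-4)$. Differentiating $f(\gamma(t)y)=t^wf(y)$ at $y=e$ gives
$2(\deg f-1)=w$, that is, $\deg f=d$.
\end{proof}

In \cite{S2} the last two terms are written as sections of $S^n\uni^*$ for two other
parabolic subgroups, whose moment maps are birational onto $\overline{\orbit'}$ and
$\overline\orbit$. The weight $\det_F$ is called $\nu$ there. It is $\omega_{4k+2}$
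if $a>4$, and twice a half-spin weight if $a=4$. The arXiv version of \cite{S2}
states the shift in degree as $d+2$, but the individual shifts in its proof add up
to $d$.

\end{document}
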